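\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.} {\em #2}\medskip\par}
\newcommand{\remark}[1]{\medskip\noindent{\bf Remark #1.}}
\def\Z{{\mathbb Z}}

\begin{document}

\begin{center}
{\Large\bf $G_2$-crystals and the limits of local axioms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.}
We give local axioms that characterize the crystal graphs of irreducible
representations for every Cartan matrix of finite type, including $G_2$.
For a symmetrizable Kac--Moody algebra, we show that crystal graphs can be
recognized from balls of bounded radius if and only if $a_{ij}a_{ji}\le 3$
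for all $i\ne j$. The least sufficient radius is then 2, 4, 7 or 16.
\end{quote}

\section{Introduction}

Kashiwara~\cite{Kas91} attached an edge-colored digraph, the crystal graph,
to each integrable highest weight module over a symmetrizable Kac--Moody
algebra. Stembridge~\cite{Ste} showed that for simply-laced algebras these
digraphs are singled out by local conditions, provided that the digraph has a
maximal vertex, that is, one from which all others can be reached. Under a
similar proviso the question reduces to pairs of colors~\cite{KKM}.

For type $A_2$, Danilov, Karzanov and Koshevoy~\cite{DKK1} proved that the
proviso is unnecessary. By their structural theorem, a connected digraph
obeying the local axioms is finite and coincides with an explicit digraph
$K(a,b)$. For type $B_2$, the operator relations were found by
Sternberg~\cite{Ster}, axioms and a construction were proposed
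in~\cite{DKK2}, and Tsuchioka~\cite{Tsu} obtained a characterization in
Stembridge's form, again for digraphs with a maximal vertex. Tsuchioka left
$G_2$ open. He also suggested that no finite complete list of confluence
relations exists for $A_1^{(1)}$ and $A_2^{(2)}$, and raised the possibility
of writing down an infinite list uniformly. We know of no later progress on
these questions.

We answer all three. Our main theorem gives one system of axioms for all
symmetrizable Cartan matrices. In finite type the axioms are local and need
no maximal vertex, so the theorem of~\cite{DKK1} extends from $A_2$ to every
finite type. For $G_2$ they involve 44 relations, which we list. We then
determine exactly how far one has to look from a vertex. The radius is 2, 4,
7 or 16 when the largest product $a_{ij}a_{ji}$ $(i\neq j)$ is 0, 1, 2 or 3,
respectively. In all other cases no radius suffices, even if a maximal vertex
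is assumed and the lengths of all monochromatic paths are known.

The relations are obtained by tensoring with a highest weight element, a
device familiar from the generalized Littlewood--Richardson rule. It moves
any vertex with two incoming edges to one of a fixed set of vertices of the
crystal $B(\infty)$. The uniqueness argument is the level-by-level induction
of~\cite{Ste,Tsu}. Our counterexamples use coverings and exchanges of edges,
two operations that appear for $A_2$ in Remarks~1 and~3 of~\cite{DKK1}.

Section~\ref{sec:ax} recalls a model for crystal graphs and states the
axioms. The structural theorem is proved in Section~\ref{sec:theo}.
Section~\ref{sec:two} makes it explicit for two colors.
Section~\ref{sec:rad} computes the radius, and Section~\ref{sec:inf} treats
the matrices for which no local axioms exist.

\section{Crystal graphs and axioms}\label{sec:ax}

Fix a symmetrizable generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$ with
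$2\le|I|<\infty$. The edges of our digraphs are colored by $I$, and
isomorphisms preserve colors. A {\em path} respects the directions of edges,
while a {\em walk} need not; connectedness and distance refer to walks. A
{\em source} has no incoming edges and a {\em sink} has no outgoing ones.
We largely keep the notation of~\cite{DKK1}.

\begin{itemize}
\item[(A1)] For each $i$, the edges of color $i$ split the vertex set into
finite simple paths, called {\em $i$-lines}.
\end{itemize}
Let $t_i(v)$ and $h_i(v)$ be the numbers of edges before and after $v$ on its
$i$-line, and put $t(v)=(t_i(v))_{i\in I}$. For an $i$-edge $(u,v)$ we write
$v=F_i(u)$. Words in the operators $F_i$ are read from right to left. The
{\em label} of an edge $(u,v)$ is the list of all differences
$t_i(v)-t_i(u)$ and $h_i(v)-h_i(u)$. The second axiom leaves finitely many
possible labels.

\begin{itemize}
\item[(A2)] If $(u,v)$ is a $j$-edge and $i\ne j$, then $t_i(u)-t_i(v)$ and
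$h_i(v)-h_i(u)$ are nonnegative and their sum is $-a_{ij}$.
\end{itemize}
To each pair of distinct colors we attach two numbers:
\[
\begin{array}{c|ccccc}
a_{ij}a_{ji}&0&1&2&3&\ge4\\ \hline
m_{ij}&2&3&4&6&\infty\\
d_{ij}&2&4&7&16&\infty
\end{array}
\]

Before stating the other axioms we recall the model of~\cite{Kas93,NZ,Nak}.
Choose a sequence of colors $\iota=(i_1,i_2,\ldots)$ in which
$i_k\ne i_{k+1}$ and every color occurs infinitely often. We call $i_k$ the
color of position $k$. For a finitely supported integer vector
$x=(x_1,x_2,\ldots)$ put
\[
\sigma_k(x)=x_k+\sum_{l>k}a_{i_ki_l}x_l,\qquad
t_i(x)=\max\{\sigma_k(x):i_k=i\}.
\]
The operator $F_i$ adds 1 to $x$ in the {\em first} position of color $i$
where the maximum is attained. If $t_i(x)>0$, then $F_i^{-1}$ subtracts 1 in
the {\em last} such position. Let $K(\infty)$ be the digraph generated from
$0$ by the $F_i$; it is closed under the $F_i^{-1}$. The {\em rank} of $x$ is
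$\sum_kx_k$. For $\lambda\in\Z_+^I$ put
\[
h_i(x)=t_i(x)+\lambda_i-\sum_l a_{ii_l}x_l ,
\]
and let $K(\lambda)$ be the digraph generated from $0$ when $F_i$ is applied
only to vectors with $h_i>0$. We use the following known facts.

\begin{itemize}
\item[(K1)] For any $\iota$, $K(\lambda)$ is the crystal graph of highest
weight $\lambda$. It satisfies (A1), with the above $t_i,h_i$, and (A2). It is
an induced subgraph of $K(\infty)$ that contains all predecessors of its
vertices. Each component of its subgraph with colors $i,j$ is a crystal graph
for the corresponding submatrix of $A$ (\cite{Kas91}, \cite[\S3]{Nak}).

\item[(K2)] The tensor product $K(\mu)\otimes K(\lambda)$ is a disjoint union
of crystal graphs. In it, $t_i(0\otimes v)=\max\{0,t_i(v)-\mu_i\}$, and if
this number is positive, then
$F_i^{-1}(0\otimes v)=0\otimes F_i^{-1}(v)$~\cite{Kas91}.

\item[(K3)] The {\em $\iota$-string} of $b\in K(\infty)$ is the vector with
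$x_k=t_{i_k}(F_{i_{k-1}}^{-x_{k-1}}\cdots F_{i_1}^{-x_1}b)$; one has
$b=F_{i_1}^{x_1}F_{i_2}^{x_2}\cdots(0)$. There is a rank-preserving
involution $b\mapsto b^*$, independent of $\iota$, such that the
$\iota$-string of $b$ is the vector representing $b^*$ in the model for
$\iota$. Moreover, $b^*\in K(\lambda)$ if and only if $t(b)\le\lambda$
(\cite[\S2.4]{NZ}, \cite[Theorem~3.1]{Nak}).

\item[(K4)] Let $I=\{1,2\}$, $\iota=(1,2,1,\ldots)$, $m=m_{12}$. Put
$c_k=-a_{12}$ for odd $k$ and $c_k=-a_{21}$ for even $k$. Define
$q_0=r_0=0$, $q_1=r_1=1$,
\[
q_{k+1}=c_kq_k-q_{k-1},\qquad r_{k+1}=c_{k+1}r_k-r_{k-1}.
\]
Then $q_k,r_k>0$ for $1\le k<m$. The vertices of $K(\infty)$ are the
$x\ge0$ that vanish beyond position $m$ and satisfy
\[
D_k(x):=q_kx_k-q_{k-1}x_{k+1}\ge0\qquad(1\le k<m).
\]
For $\lambda=(a,b)$, those of $K(a,b)$ satisfy in addition $x_1\le a$ and
\[
G_k(x):=r_kx_{k+1}-r_{k+1}x_k\le b\qquad(1\le k<m)
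\]
(\cite[Theorem~4.1]{NZ}, \cite[\S5]{Nak}). If $m<\infty$, then $K(1,1)$ is
finite and has a unique sink, of rank $d_{12}$.
\end{itemize}
Suppose that $\iota$ begins with $N$ alternating colors $1,2,1,\ldots$. Then
an edge of the 2-colored model between vectors supported on the first $N$
positions is also an edge of the full model, because $\sigma_k=0$ for $k>N$
in both.

Now fix colors $i\ne j$, and consider $K(\infty)$ for the corresponding
$2\times2$ submatrix. Let $b$ be a vertex with $t_i(b)=t_j(b)=1$, and let $x$
and $y$ be its strings for $(i,j,i,\ldots)$ and $(j,i,j,\ldots)$. We call
$x|y$ a {\em relation}, with {\em words}
\[
F_i^{x_1}F_j^{x_2}F_i^{x_3}\cdots\qquad\mbox{and}\qquad
F_j^{y_1}F_i^{y_2}F_j^{y_3}\cdots .
\]
Here $x_1=y_1=1$, and each color occurs equally often in the two words. By
(K3), $b^*\in K(1,1)$. So if $d_{ij}<\infty$, there are finitely many
relations, and their words have length at most $d_{ij}$.

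Let $K$ satisfy (A1). A path starting at $z$ is {\em steady} if each of its
edges $(u,v)$, say of color $k$, has $t_k(u)\ge t_k(z)$. Whether a path is
steady can be read from its labels. A {\em fork} is a pair of steady paths
that start at the same vertex and spell the two words of a relation.

\begin{itemize}
\item[(A3)] If $v$ has incoming edges of colors $i\ne j$, then there is a
fork with colors $i,j$ both of whose paths end at $v$.
\item[(A4)] The two paths of any fork end at the same vertex.
\end{itemize}
The last axiom replaces the assumption of a maximal vertex. It concerns only
the pairs with $d_{ij}<\infty$.
\begin{itemize}
\item[(A5)] If $t_i(v)+t_j(v)>0$, then some path with colors $i,j$ and length
at most $d_{ij}$ leads to $v$ from a vertex $z$ with
$t_i(z)+t_j(z)<t_i(v)+t_j(v)$.
\end{itemize}

\section{Structural theorem}\label{sec:theo}

\begin{theorem}\label{tm:main}
Let $K$ be a connected digraph.

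{\rm(i)} If $A$ is of finite type, then $K$ satisfies {\rm(A1)--(A5)} if and
only if $K\cong K(\lambda)$ for some $\lambda\in\Z_+^I$. In particular, these
axioms force $K$ to be finite.

{\rm(ii)} For any $A$, the digraph $K$ satisfies {\rm(A1)--(A4)} and has at
least one source if and only if $K\cong K(\lambda)$ for some
$\lambda\in\Z_+^I$.
\end{theorem}

\noindent{\bf Proof of the theorem.} We prove four claims. The first gives
the ``if'' parts.

\claim{1}{$K(\lambda)$ satisfies {\rm(A3)--(A5)}.}
\begin{proof}
By (K1) we may assume $I=\{1,2\}$. Each component of
$K(\mu)\otimes K(\lambda)$ is some $K(\nu)$, and we regard it as a subgraph
of $K(\infty)$. By (K2), the $i$-edges entering vertices of the form
$0\otimes v$ are exactly the pairs $(0\otimes u,0\otimes v)$, where $(u,v)$
is an $i$-edge with $t_i(u)\ge\mu_i$. Also $0\otimes z$ is a source exactly
when $t(z)\le\mu$.

For (A4), take a fork starting at $z$ and put $\mu=t(z)$. Since its paths are
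steady, they lift to paths from the source $0\otimes z$. In $K(\infty)$ the
lifts start at $0$ and spell the two words of a relation. Hence they have the
same end, and so do the original paths.

For (A3), put $\mu=t(v)-(1,1)\ge0$. Then $0\otimes v$ is a vertex $b$ of
$K(\infty)$ with $t(b)=(1,1)$, so it defines a relation. The two words give
paths from $0$ to $b$, which lie in $K(\nu)$ by (K1). Tracing them backward,
we see that they are lifts of paths from a vertex $z$ to $v$, that
$t(z)\le\mu$, and that each $i$-edge $(u,u')$ on these paths has
$t_i(u)\ge\mu_i\ge t_i(z)$. So the paths form a fork.

For (A5), assume $t_1(v)>0$ and put $\mu=t(v)-(1,0)$. Now $b=0\otimes v$ has
$t(b)=(1,0)$. Hence $b^*\in K(1,1)$, and $b$ has rank at most $d_{12}$. A
path from $0$ to $b$ is the lift of a path to $v$ from a vertex $z$ with
$t(z)\le\mu$.
\end{proof}

The {\em content} $\gamma(P)\in\Z_+^I$ of a path $P$ counts its edges of each
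color. The next claim is a form of the polygon argument of~\cite{Eri}.

\claim{2}{Let $K$ be connected, satisfy {\rm(A1)} and {\rm(A3)}, and have a
source $s$. Then each vertex $v$ is reached by a path from $s$, and all such
paths have the same content $\gamma(v)$.}
\begin{proof}
We show by induction on the length of $P$ that
\begin{itemize}
\item[($*$)] if $P$ is a path from $s$ to $v$ and $Q$ is a path from $w$ to
$v$, then some path from $s$ to $w$ has content $\gamma(P)-\gamma(Q)$.
\end{itemize}
This is clear if $Q$ has no edges. Otherwise $v\ne s$, and we can write
$P=P_1e$ and $Q=Q_1e'$ with edges $e,e'$. If $e=e'$, apply the induction
hypothesis to $P_1,Q_1$. If not, then $e,e'$ have different colors, and (A3)
gives paths $Se$ and $S'e'$ of equal content from a vertex $z$ to $v$. The
hypothesis for $P_1,S$ yields a path $T$ from $s$ to $z$ of content
$\gamma(P_1)-\gamma(S)$. The path $TS'$ then has content
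$\gamma(P)-\gamma(e')$, so it is shorter than $P$. The hypothesis for
$TS',Q_1$ proves ($*$).

By ($*$), the set of vertices reachable from $s$ is closed under taking
neighbors, so it contains all vertices. The case $w=s$ gives equality of
contents, since a path ending at $s$ has no edges.
\end{proof}

\claim{3}{Let $K,K'$ be connected, satisfy {\rm(A1)--(A4)}, and have sources
$s,s'$ with $h_i(s)=h_i(s')=\lambda_i$ for all $i$. Then $K\cong K'$.}
\begin{proof}
By Claim~2 and (A2), in both digraphs
\begin{equation}\label{eq:wt}
h_i(v)-t_i(v)=\lambda_i-\sum_ja_{ij}\gamma_j(v).
\end{equation}
Call $\sum_j\gamma_j(v)$ the level of $v$, and let $K_n,K'_n$ be induced by
the vertices of level at most $n$. Suppose that $\psi:K_n\to K'_n$ is an
isomorphism; one exists for $n=0$. It preserves $\gamma$. It also preserves
the $t_i$, since all predecessors of a vertex of $K_n$ lie in $K_n$. By
\eqref{eq:wt} it preserves the $h_i$. Thus $F_i(u)$ exists if and only if
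$F_i(\psi u)$ does.

Every vertex of level $n+1$ is $F_i(u)$ for some $u$ of level $n$. To extend
$\psi$ by $F_i(u)\mapsto F_i(\psi u)$, it therefore suffices to check that
\[
F_i(u)=F_j(u')\iff F_i(\psi u)=F_j(\psi u')
\]
for $u,u'$ of level $n$. For $i=j$ both sides say $u=u'$. Let $i\ne j$ and
$v=F_i(u)=F_j(u')$. By (A3), some fork ends at $v$ through these two edges.
Apart from $v$, its paths lie in $K_n$. Transfer them by $\psi$ and append
the $i$-edge leaving $\psi u$ and the $j$-edge leaving $\psi u'$. Steadiness
involves only the tails of edges, so we obtain a fork in $K'$. By (A4) its
ends coincide. The converse is symmetric. The union of these isomorphisms
over all $n$ is an isomorphism $K\to K'$.
\end{proof}

Claims 1 and 3, with $K'=K(\lambda)$, prove (ii). Part (i) follows from (ii)
and the last claim.

\claim{4}{If $A$ is of finite type and $K$ satisfies {\rm(A1)--(A5)}, then
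$K$ has a source.}
\begin{proof}
Let $Q$ be a component of the subgraph with colors $i,j$. By (A5), a vertex
of $Q$ minimizing $t_i+t_j$ is a source of $Q$. So $Q$ is a crystal graph
by~(ii). Let $T_i$ send each vertex to the first vertex of its $i$-line. By
(K3) and (K4), strings in $Q$ have at most $m_{ij}$ terms. Hence both products
$T_iT_jT_i\cdots$ and $T_jT_iT_j\cdots$ of $m_{ij}$ factors send all of $Q$
to its source.

Thus the maps $T_i$ satisfy the braid relations of the Weyl group. By
Matsumoto's theorem, their product $T$ along a reduced word for the longest
element does not depend on the word. The word can be chosen to begin with any
given $i$, and $T_i^2=T_i$. Therefore $T_iT=T$ for all $i$, so $T(v)$ is a
source for any $v$.
\end{proof}

The theorem is proved. \hfill$\square\,\square$

\remark{1} The source cannot be dropped from (ii), even if (A5) is added. Let
all $d_{ij}$ be finite while $A$ is not of finite type, and reverse the edges
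of the infinite digraph $K(1,\ldots,1)$. The 2-colored components become
crystal graphs of dual modules, so (A1)--(A5) hold. A source of the reversed
digraph would, by Claim~2, bound the ranks in $K(1,\ldots,1)$, which is
impossible.

\section{The 2-colored case}\label{sec:two}

Let $I=\{1,2\}$ and $m=m_{12}<\infty$.

\medskip\noindent{\bf 1.}
By (K3), the relations $x|y$ are found as follows. Generate $K(1,1)$
simultaneously in the models for $(1,2,1,\ldots)$ and $(2,1,2,\ldots)$. Each
vertex receives two vectors $x$ and $y$, and we keep the pairs with
$x_1=y_1=1$. These are the vertices outside $K(1,0)\cup K(0,1)$. Writing
vectors as rows of digits, we get the single relation $11|11$ for
$A_1\times A_1$, and the three relations
\[
120|111\qquad111|120\qquad121|121
\]
for $A_2$. For $B_2$, with $a_{12}=-2$ and $a_{21}=-1$, there are
$16-4-5+1=8$ relations:
\[
\begin{array}{cccc}
1200|1110&1210|1111&1120|1300&1220|1211\\
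1121|1310&1230|1311&1221|1320&1231|1321
\end{array}
\]
For $G_2$, with $a_{12}=-3$ and $a_{21}=-1$, there are $64-7-14+1=44$:
\[
\begin{array}{cccc}
120000|111000&121000|111100&122000|111200&113000|140000\\
122100|111210&123000|121200&113100|141000&122110|111211\\
124000|131200&123100|121210&113200|142000&113110|141100\\
123110|121211&125000|141200&124100|131210&113210|142100\\
123200|143000&124110|131211&125100|141210&124200|132210\\
113220|142200&123210|143100&125110|141211&124210|132211\\
125200|142210&123220|143200&113230|142300&125210|142211\\
124220|132311&125300|143210&123230|143300&113231|142310\\
125310|143211&125220|142311&124230|143400&123231|143310\\
125320|143311&125230|143500&124231|143410&125330|143411\\
125231|143510&125340|143511&125331|143520&125341|143521
\end{array}
\]
For instance, the words of the first and the last entries are
\[
F_1F_2^2,\quad F_2F_1F_2\qquad\mbox{and}\qquad
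F_1F_2^2F_1^5F_2^3F_1^4F_2,\quad F_2F_1^4F_2^3F_1^5F_2^2F_1 .
\]
With this table, (A1)--(A5) are an explicit local characterization of the
$G_2$-crystals. We do not claim that the lists are irredundant. The following
feature of all four lists will be needed.
\begin{equation}\label{eq:first}
\parbox{0.85\textwidth}{Except in the last relation, which has length
$d_{12}$, the two paths of a fork have the same first edge.}
\end{equation}
Indeed, in all other entries the last nonzero digits of $x$ and $y$ occupy
positions of opposite parity.

\medskip\noindent{\bf 2.}
We next compare $K(a,b)$ with the diagonal-product of~\cite{DKK1}. This only
requires rearranging the inequalities in (K4). Similar translations underlie
the principal lattice of~\cite{DKK3} and the cellular crystals
of~\cite{Nak2}. Let $m\ge3$, and put
\[
p=(r_1,\ldots,r_m),\quad p'=(q_0,\ldots,q_{m-1}),\quad
D=\min_{k<m}D_k,\quad G=\max_{k<m}G_k .
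\]
For $G_2$ we have $p=(1,1,2,1,1,0)$ and $p'=(0,1,3,2,3,1)$. Call $z\in\Z^m$
{\em reduced} if $D(z)=z_m=0$.

\begin{prop}
The vertices of $K(a,b)$ are precisely the vectors $z+\alpha p+\beta p'$,
where $z$ is reduced and $\alpha,\beta$ are integers with
$0\le\alpha\le a-z_1$ and $0\le\beta\le b-G(z)$. This representation is
unique, and the position in which $F_i$ acts depends only on $z$.
\end{prop}
\begin{proof}
The recurrences give $q_kr_k-q_{k-1}r_{k+1}=1$, and in each of the three
types $r_m=0$ and $q_{m-1}=1$. So adding $p$ raises $D$ and $x_1$ by 1 and
preserves $G$ and $x_m$. Adding $p'$ raises $G$ and $x_m$ by 1 and preserves
$D$ and $x_1$. Thus each $x\in\Z^m$ has a unique representation, with
$\alpha=D(x)$ and $\beta=x_m$. The conditions in (K4) amount to $D(x)\ge0$,
$x_m\ge0$, $x_1\le a$, $G(x)\le b$, which are the stated bounds. Finally,
$\sigma_k-\sigma_{k+2}=x_k-c_kx_{k+1}+x_{k+2}$ vanishes at $p$ and $p'$ for
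$k\le m-2$.
\end{proof}

The vertices with $z=0$ form an $(a+1)\times(b+1)$ grid. Those with $G(z)=0$
form $b+1$ translates of $K(a,0)$, and those with $z_1=0$ form $a+1$
translates of $K(0,b)$. Two translates of different kinds meet in exactly one
vertex, which lies on the grid. So the diagonal-product of $K(a,0)$ and
$K(0,b)$ is present in every type. For $A_2$ the reduced vectors are
$(n,0,0)$ and $(0,n,0)$ with $n\ge0$, and the translates cover all vertices,
as in~\cite{DKK1}.

\section{The radius of locality}\label{sec:rad}

A {\em ball} of radius $R$ is the subgraph induced by the vertices within
distance $R$ of a given center. A digraph satisfying (A1) is {\em $R$-locally
regular} if each of its balls of radius $R$ is isomorphic to such a ball in
some $K(\lambda)$, with centers, colors and labels preserved. Let $R(A)$ be
the least $R$ for which every connected $R$-locally regular digraph with a
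source is a crystal graph. Put $R(A)=\infty$ if there is no such $R$.

\begin{theorem}\label{tm:rad}
$R(A)=\max_{i\ne j}d_{ij}$.
\end{theorem}

\noindent{\bf Proof of the theorem.}
Denote the maximum by $d$. The case $d=\infty$ is contained in
Theorem~\ref{tm:inf} below, so let $d<\infty$. Each instance of (A2)--(A5)
is a statement about one labeled ball of radius $d$. By (K1) and Claim~1, a
$d$-locally regular digraph satisfies these axioms. Theorem~\ref{tm:main}
gives $R(A)\le d$.

For the opposite inequality, let $d=d_{12}$ and $m=m_{12}$. Let $K'$ be the
2-colored digraph $K(1,1)$, let $w$ be its sink, and let $e_0$ be its 1-edge
leaving $0$. A walk in $K'$ is {\em odd} if it traverses $e_0$ an odd number
of times.

\claim{5}{$K'$ has an odd closed walk, and every such walk has length at
least $2d$.}
\begin{proof}
Extend each of the two edges leaving $0$ to a path to $w$. Together these
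paths form an odd closed walk.

We show by induction on the rank that for $v\ne w$ all paths from $0$ to $v$
have the same parity. By the induction hypothesis, the parity depends only on
the last edge. If $v$ has two incoming edges, take a fork ending at $v$. Its
paths are shorter than $d$, so by \eqref{eq:first} they have the same first
edge. Prefixing a path from $0$, we get two paths to $v$ with different last
edges and the same first edge, hence the same parity.

It follows that a closed walk avoiding $w$ is even. So an odd closed walk
visits both $w$ and $0$, whose ranks differ by $d$.
\end{proof}

Realize $K=K(1,\ldots,1)$ by a sequence $\iota$ beginning with $m$
alternating colors $1,2,\ldots$. Then $K'\subseteq K$. Let $\pi$ erase all
coordinates beyond position $m$.

\claim{6}{$\pi$ maps each edge of $K$ to a vertex or an edge of $K'$.}
\begin{proof}
We argue by induction along paths from $0$. Let $\pi(x)\in K'$, and let an
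$i$-edge leaving $x$ raise $x_k$. If $k>m$, then $\pi(x)$ does not change.
Let $k\le m$. The difference $\sigma_l(x)-\sigma_l(\pi(x))$ is the same for
all positions $l\le m$ of color $i$. By (K4), the 2-colored operator $F_i$
never acts beyond position $m$. Hence it acts on $\pi(x)$ in position $k$.
This gives an edge of $K'$, because
$h_i(\pi(x))=1-x_k-\sum_{l<k}a_{ii_l}x_l=h_i(x)>0$.
\end{proof}

Form a double cover $X$ of $K$ on the pairs $(x,\varepsilon)$,
$\varepsilon\in\Z/2\Z$, where an edge changes $\varepsilon$ exactly when its
image under $\pi$ is $e_0$. The lines of $K$ lift to lines of $X$, so labels
are preserved. By Claim~5, $X$ is connected. By Claims 5 and 6, every closed
walk of length less than $2d$ in $K$ lifts to a closed walk. Any edge of a
ball of radius $d-1$, together with shortest walks from the center to its
ends, forms a closed walk of length at most $2d-1$. Hence these balls lift
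isomorphically, and $X$ is $(d-1)$-locally regular. But $X$ has two sources,
so it is not a crystal graph. \hfill$\square\,\square$

\remark{2} The digraph $X$ has no maximal vertex. For finite $d$ we do not
determine how much the radius can be lowered when such a vertex is assumed.
For $d=\infty$ this assumption does not help, as we show next.

\section{Infinite types}\label{sec:inf}

\begin{theorem}\label{tm:inf}
Suppose that $a_{12}a_{21}\ge4$. For every $R\ge1$ there are a weight
$\lambda$ and a digraph $X$ satisfying {\rm(A1)} such that:

{\rm(i)} $X$ has a source from which all vertices can be reached;

{\rm(ii)} every ball of radius $R$ in $X$ is isomorphic to such a ball in
$K(\lambda)$, with centers, colors and all values $t_i,h_i$ preserved;

{\rm(iii)} $X$ is not a crystal graph.
\end{theorem}

\noindent{\bf Proof of the theorem.}
We find two isomorphic regions in $K(\lambda)$ and reconnect them crosswise
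along a set of edges. Every short closed walk crosses this set an even number
of times, while one long closed walk crosses it once.

Let $C$ be the 2-colored digraph $K(\infty)$ described in (K4). For
$\xi\in C$, let $n(\xi)$ be the last position where $\xi$ is nonzero, with
$n(0)=0$. Put $\xi^n=(r_1,\ldots,r_n,0,\ldots)$.

\claim{7}{{\rm(a)} If $\xi\in C$, then $\xi_k>0$ for $2\le k\le n(\xi)$. If
$\xi\ne0$, then $t_i(\xi)>0$ for the color $i$ of position $n(\xi)$.

{\rm(b)} A finitely supported integer vector with all $\sigma_k\ge0$ lies in
$C$.

{\rm(c)} Let $i$ be the color of position $n+1$. Then $\xi^n\in C$,
$t_i(\xi^n)=0$, and $F_i^{r_{n+1}}(\xi^n)=\xi^{n+1}$.}
\begin{proof}
(a) The first assertion follows from $D_k\ge0$, and the second from
$\sigma_{n(\xi)}=\xi_{n(\xi)}>0$.

(b) We have $q_2>q_0$, $q_3>q_1$, and $q_{k+2}=(c_1c_2-2)q_k-q_{k-2}$ for
$k\ge2$. Since $c_1c_2\ge4$, induction gives $q_{k+2}>q_k$ for all $k\geq 0$.
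Summing the identities $D_l-D_{l+1}=q_l(\sigma_l-\sigma_{l+2})$ over $l\ge k$,
we get
\[
D_k=q_k\sigma_k+q_{k+1}\sigma_{k+1}
 +\sum_{l\ge k+2}(q_l-q_{l-2})\sigma_l\ge0 .
\]
The coordinates are then nonnegative, by downward induction.

(c) By the recurrence for $r_k$, $\sigma_k(\xi^n)=-r_{n+1}$ for all $k<n$ of
color $i$. After $u<r_{n+1}$ units are added in position $n+1$, these values
become $2u-r_{n+1}<u$, while $\sigma_{n+1}=u$ and all later values are $0$.
So $F_i$ acts in position $n+1$ each time. Now use induction on $n$.
\end{proof}

Put $n_0=2R+3$, $L=2n_0+2$ and $N=2L+3$. Choose $\iota$ beginning with $N$
alternating colors $1,2,\ldots,1$. Positions $k$ and $N+1-k$ then have the
same color. We divide the first $N$ positions into the {\em left part}
$1,\ldots,L$, the {\em core} $L+1,L+2,L+3$, and the {\em right part}. Fix an
integer $S>c_1+c_2+2(r_1+\cdots+r_L)$. Let $g$ and $\bar g$ be the vectors
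supported on the first $N$ positions for which $\sigma_k=S$ in the left and
right parts, while on the core the values $\sigma_k$ are
\[
(S-1,\,S,\,S-1)\ \mbox{ for }g,\qquad(S,\,S-c_{L+2},\,S)\ \mbox{ for }\bar g.
\]
These triangular systems have unique integer solutions. The vector $\bar g$
is obtained from $g$ by moving one unit from position $L+1$ to position
$L+3$. By Claim~7(b), both are vertices of $K(\infty)$.

Call a vertex $x$ of $K(\infty)$ {\em special} if it agrees with $g$ or
$\bar g$ on the core, and the vectors
\[
\xi=(x_k-g_k)_{k\le L},\qquad\eta=(g_{N+1-k}-x_{N+1-k})_{k\le L}
\]
lie in $C$ with $n(\xi),n(\eta)\le2n_0$. The coordinates beyond $N$ are
unrestricted. The {\em type} of $x$ is $(n(\xi),n(\eta))$. Let $\bar x$ be
obtained from $x$ by exchanging the core of $g$ for that of $\bar g$, or
conversely. For $i=1,2$ put
\[
\kappa_i=S-\sum_{k\le L}a_{ii_k}\eta_k+\sum_{l>N}a_{ii_l}x_l .
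\]
For a position $k\le L$ of color $i$, the definition of $\sigma$ gives
\begin{equation}\label{eq:prof}
\sigma_k(x)=\kappa_i+\sigma_k(\xi),\qquad
\sigma_{N+1-k}(x)=\kappa_i+\sigma_k(\eta).
\end{equation}
On the core positions of color $i$ we have $\sigma_k(x)\le\kappa_i$.

\claim{8}{Let $x$ be special.

{\rm(a)} The operators $F_i^{\pm1}$ do not change the core of $x$, and they
act on $x$ and $\bar x$ in the same position. All $t_i$ and $h_i$ agree at
$x$ and $\bar x$.

{\rm(b)} An edge at $x$ either preserves $\xi$ and $\eta$, or moves one of
them along an edge of $C$ and preserves the other.

{\rm(c)} Suppose that both entries of the type of $x$ are at least $3$ and
that an edge at $x$ changes the type. Then one end of this edge has a type
$(n,n')$ with $n+n'$ even, and the other has type $(n+1,n')$ or $(n,n'+1)$.}
\begin{proof}
Colors other than $1,2$ act beyond position $N$. Let $i\in\{1,2\}$. Since
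$\xi$ and $\eta$ vanish in positions $L-1$ and $L$, the value $\kappa_i$
occurs for color $i$ on both sides of the core. So neither the first nor the
last maximum lies in the core. Outside the core, $\sigma_k(x)=\sigma_k(\bar x)$.
Also $x$ and $\bar x$ have the same coordinate sums in each color. This
proves (a).

If $F_i$ acts in the left part, then by \eqref{eq:prof} it replaces $\xi$ by
$F_i(\xi)$. If it acts in the right part, then $t_i(\eta)>t_i(\xi)\ge0$.
Because the order of positions is reversed there, it replaces $\eta$ by
$F_i^{-1}(\eta)$. The same holds for $F_i^{-1}$ with $\xi$ and $\eta$
interchanged. This proves (b).

For (c), suppose that $n(\xi)$ changes. By Claim~7(a) it changes by 1. Let
$(n,n')$ be the type of the end where it is smaller. At this end, $F_i$ acts
in position $n+1$, where $\sigma_{n+1}=\kappa_i$. This is the maximum for
color $i$, so $t_i(\eta)=0$. By Claim~7(a), position $n'$ does not have color
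$i$. Thus $n'\equiv n\pmod 2$. A change of $n(\eta)$ is treated in the same
way, using $F_i^{-1}$.
\end{proof}

Next we construct the long closed walk. For $n,n'\le2n_0$, let $x(n,n')$ be
the vector with the core of $g$, with zeros beyond position $N$, and with
$\xi=\xi^n$, $\eta=\xi^{n'}$. For these vectors and the intermediate ones
below, the choice of $S$ gives $\kappa_1,\kappa_2>0$. So $F_1^{\pm1}$ and
$F_2^{\pm1}$ act on them within the first $N$ positions.

Let $n<2n_0$, and let $i$ be the color of position $n+1$. If $n+n'$ is even
or $n'=0$, then $t_i(\xi^{n'})=0$. By \eqref{eq:prof} and Claim~7(c),
$F_i^{r_{n+1}}$ then carries $x(n,n')$ to $x(n+1,n')$. Likewise, if
$n'<2n_0$, and $n+n'$ is even or $n=0$, then a power of some $F_j^{-1}$
carries $x(n,n')$ to $x(n,n'+1)$. These segments form a closed walk $\Gamma$
at $g=x(0,0)$, which visits the vectors $x(n,n')$ in the order
\begin{gather*}
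(0,0),\ (0,1),\ \ldots,\ (0,2n_0),\\
(1,2n_0),\ (1,2n_0-1),\ (2,2n_0-1),\ (2,2n_0-2),\ \ldots,\ (2n_0,1),\\
(2n_0,0),\ (2n_0-1,0),\ \ldots,\ (0,0).
\end{gather*}
By Claim~8(a), there is a parallel closed walk $\bar\Gamma$ at $\bar g$.
Choose all $\lambda_i$ at least as large as every rank on $\Gamma$. By (K3),
$K=K(\lambda)$ contains $\Gamma$ and $\bar\Gamma$.

Let $U$ be the set of special $x$ such that $x,\bar x\in K$ and the type
$(n,n')$ of $x$ satisfies $n,n'\ge2$ and $n+n'\in\{2n_0,2n_0+1\}$. Claim~8
shows that
\begin{equation}\label{eq:U}
\parbox{0.85\textwidth}{if $x\in U$ has $n,n'\ge3$, then all neighbors of $x$
in $K$ lie in $U$.}
\end{equation}
Let $H$ consist of the edges within $U$ that go from type $(n_0,n_0)$ to type
$(n_0+1,n_0)$. These are exactly the edges that join the parts $n\le n_0$ and
$n>n_0$ of $U$. If $(u,v)\in H$, then $(\bar u,\bar v)\in H$. We define $X$
by replacing every edge $(u,v)\in H$ by $(u,\bar v)$, with the same color.

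\medskip
(i) Every vertex keeps the colors of its incoming and outgoing edges, and
$v,\bar v$ have the same rank and the same $t_i,h_i$. So $X$ satisfies (A1)
with the same functions $t_i,h_i$ as $K$. Its only source is $0$, and each
edge raises the rank by 1. Hence all vertices are reachable from $0$.

(ii) A ball of radius $R$ in $X$ that contains no end of an edge of $H$ is
also a ball of $K$. In any other ball, each vertex is within distance $2R$ of
such an end. By \eqref{eq:U} and Claim~8(c), the ball lies in $U$ and its
types have both entries at least $n_0-2R=3$. So all neighbors of its vertices
lie in $U$ too. Define $\psi:U\to U$ by $\psi(x)=x$ if $n\le n_0$, and
$\psi(x)=\bar x$ if $n>n_0$. This is an isomorphism from the subgraph of $X$
induced by $U$ to the subgraph of $K$ induced by $U$, and it preserves all
$t_i,h_i$. It therefore maps our ball onto a ball of $K$.

(iii) The walk $\Gamma$ uses exactly one edge of $H$, namely the first edge
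from $x(n_0,n_0)$ toward $x(n_0+1,n_0)$. So the word of $\Gamma$, which leads
from $g$ to $g$ in $K$, leads from $g$ to $\bar g$ in $X$. If $X$ were a
crystal graph, the values $h_i(0)$ would give an isomorphism
$\varphi:K\to X$ with $\varphi(0)=0$. A path from $0$ to $g$ in $K$ consists
of vectors $x\le g$, whereas the head of an edge of $H$ has
$x_{n_0+1}>g_{n_0+1}$. So this path survives in $X$, and $\varphi(g)=g$.
Then $\varphi(\Gamma)$ is a closed walk at $g$ in $X$ with the word of
$\Gamma$, a contradiction. \hfill$\square\,\square$

\begin{corollary}
Among the digraphs satisfying {\rm(A1)} and having a maximal vertex, the
crystal graphs for $A$ can be characterized by conditions on balls of bounded
radius if and only if $a_{ij}a_{ji}\le3$ for all $i\ne j$. In particular, the
only affine exceptions are $A_1^{(1)}$ and $A_2^{(2)}$.
\end{corollary}

\remark{3} The construction also confirms Tsuchioka's suggestion about
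confluence relations. A closed walk of length at most $2R$ in $K$ that meets
$H$ stays in $U$, so it uses $H$ an even number of times. Suppose that any two
edges entering a common vertex of $K$ were the last edges of two paths of
length at most $R$ with a common start. By induction on the rank, the parity
of the number of $H$-edges on a path from $0$ would depend only on its end.
Then $\Gamma$ would use $H$ an even number of times, which is false. Thus for
$a_{12}a_{21}\ge4$ there is no finite complete list of confluence relations.
The relations of Section~\ref{sec:ax} provide a uniform infinite one.

\begin{thebibliography}{99}
\small

\bibitem{DKK1} V.I.~Danilov, A.V.~Karzanov and G.A.~Koshevoy, Combinatorics
of $A_2$-crystals, arXiv:math/0604333.

\bibitem{DKK3} V.I.~Danilov, A.V.~Karzanov and G.A.~Koshevoy, The crossing
model for regular $A_n$-crystals, arXiv:math/0612360.

\bibitem{DKK2} V.I.~Danilov, A.V.~Karzanov and G.A.~Koshevoy,
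$B_2$-crystals: axioms, structure, models, arXiv:0708.2198.

\bibitem{Eri} K.~Eriksson, Strong convergence and the polygon property of
1-player games, {\sl Discrete Math.} {\bf 153} (1996), 105--122.

\bibitem{KKM} S.-J.~Kang, M.~Kashiwara, K.C.~Misra, T.~Miwa, T.~Nakashima
and A.~Nakayashiki, Affine crystals and vertex models, {\sl Internat. J.
Modern Phys. A} {\bf 7}, Suppl.~1A (1992), 449--484.

\bibitem{Kas91} M.~Kashiwara, On crystal bases of the $q$-analogue of
universal enveloping algebras, {\sl Duke Math. J.} {\bf 63} (1991), 465--516.

\bibitem{Kas93} M.~Kashiwara, The crystal base and Littelmann's refined
Demazure character formula, {\sl Duke Math. J.} {\bf 71} (1993), 839--858.

\bibitem{Nak} T.~Nakashima, Polyhedral realizations of crystal bases for
integrable highest weight modules, {\sl J. Algebra} {\bf 219} (1999),
571--597; arXiv:math/9806085.

\bibitem{Nak2} T.~Nakashima, Categorified crystal structure on localized
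quantum coordinate rings, arXiv:2208.08396.

\bibitem{NZ} T.~Nakashima and A.~Zelevinsky, Polyhedral realizations of
crystal bases for quantized Kac--Moody algebras, {\sl Adv. Math.} {\bf 131}
(1997), 253--278; arXiv:q-alg/9703045.

\bibitem{Ste} J.R.~Stembridge, A local characterization of simply-laced
crystals, {\sl Trans. Amer. Math. Soc.} {\bf 355} (2003), 4807--4823.

\bibitem{Ster} P.~Sternberg, On the local structure of doubly laced crystals,
arXiv:math/0603547.

\bibitem{Tsu} S.~Tsuchioka, A local characterization of $B_2$ regular
crystals, arXiv:1710.09622.

\end{thebibliography}

\end{document}
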